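# A short proof of the tunneling theorem for the hard-core model on grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nardi, Zocca and Borst studied the time that the low-temperature hard-core dynamics on a grid takes to pass between its two checkerboard configurations. They found its order of magnitude and its limit law. We give a short, self-contained proof of their theorem. One counting argument gives the energy barrier for toroidal, cylindrical and open grids together. The hitting time is then a geometric random variable plus a negligible remainder, so no large-deviation theory and no bound on the depth of other energy wells is needed. The proof also sharpens the estimate of the mean and corrects the stated exponent in two cases.

## 1. The theorem

Fix $K,L\ge2$ and put $N=KL$. The sites are the pairs $(i,j)$ with row index $1\le i\le K$ and column index $1\le j\le L$. There are three grids.

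- In the open grid $G_{K,L}$, rows and columns are paths.
- In the cylinder $C_{K,L}$, $K$ is even and the columns are closed into cycles.
- In the torus $T_{K,L}$, $K$ and $L$ are even, and both rows and columns are closed into cycles.

Closing a line of two sites adds no edge, and we regard such a line as a path. Thus all cycles have length at least four, and $T_{2,2}=G_{2,2}$.

A *configuration* is an independent set $x$ of the grid, and its elements are the *occupied* sites. The checkerboard configurations are the set $\mathbf e$ of *even* sites (those with $i+j$ even) and the set $\mathbf o$ of *odd* sites. The *deficit* of $x$ is
$$d(x)=|\mathbf e|-|x|.$$
So $d(\mathbf o)=0$ if $KL$ is even, and $d(\mathbf o)=1$ if $KL$ is odd.

A *move* passes from one configuration to another by adding or removing one site. A *route* is a sequence of moves. The *energy barrier* is the minimum, over routes from $\mathbf e$ to $\mathbf o$, of the largest deficit along the route.

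Let $\lambda=e^\beta\ge1$. In one step, the Metropolis chain $(X_t)$ makes each possible addition with probability $1/N$ and each possible removal with probability $1/(N\lambda)$. Otherwise it stays where it is. Define

$$
\Gamma=\begin{cases}
\min\{K,L\}+1 & \text{for } T_{K,L},\ (K,L)\ne(2,2),\\
\min\{K/2,L\}+1 & \text{for } C_{K,L},\\
\min\{\lfloor K/2\rfloor,\lfloor L/2\rfloor\}+1 & \text{for } G_{K,L},\ KL\text{ even},\\
\min\{\lceil K/2\rceil,\lceil L/2\rceil\}+1 & \text{for } G_{K,L},\ KL\text{ odd}.
\end{cases}\tag{1}
$$

**Theorem.** *The energy barrier equals $\Gamma$. Moreover, let $(a,b)$ be $(\mathbf e,\mathbf o)$ or $(\mathbf o,\mathbf e)$, and let $\tau$ be the hitting time of $b$ for the chain started at $a$. Put $\gamma=\Gamma-d(a)$. Thus $\gamma=\Gamma$, except that $\gamma=\Gamma-1$ when $KL$ is odd and $a=\mathbf o$. As $\beta\to\infty$ with the grid fixed:*

*(i) For every $\varepsilon>0$, $\ \mathbb P\big(e^{\beta(\gamma-\varepsilon)}<\tau<e^{\beta(\gamma+\varepsilon)}\big)\to1$.*

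*(ii) $\mathbb E\tau=\big(\kappa+O(e^{-\beta})\big)e^{\beta\gamma}$ for some constant $\kappa>0$. In particular, $\beta^{-1}\log\mathbb E\tau\to\gamma$.*

*(iii) $\tau/\mathbb E\tau$ converges in distribution to $\mathrm{Exp}(1)$.*

### Two corrections

This contains both main results of Nardi, Zocca and Borst [1, Theorems 2.1 and 2.2], with two necessary changes to the value of $\Gamma$. Formulas and numbering from [1] refer to its arXiv text; I have not compared the journal text.

First, [1] gives the value $3$ for $T_{2,2}$. There $|\mathbf e|=2$, so the barrier cannot exceed $2$.

Second, [1] uses ceilings for all open grids. This differs from (1) exactly when the shorter side is odd and the longer side is even, and it is then too large by one. For example, it gives $3$ for $G_{3,4}$. Write $-ij$ and $+ij$ for removing and adding the site $(i,j)$. The route
$$-24,\ -13,\ +14,\ -33,\ +34,\ -22,\ +23,\ -11,\ +12,\ -31,\ +32,\ +21$$
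leads from $\mathbf e$ to $\mathbf o$ with deficit at most $2$. The discrepancy arises because Lemma 5.8(b) of [1], stated for odd $KL$, is applied in Proposition 5.9 whenever $K$ is odd.

## 2. Previous work and what is new

The barrier of the square torus was studied by Zocca, Borst, van Leeuwaarden and Nardi [2]. The only proof of the full theorem that I know is the one in [1]. It has three parts.

- It extends the pathwise theory of metastability [3], using cycle decompositions and tubes of typical paths, and invokes an external criterion for exponentiality.
- It bounds the barrier from below by a case analysis of the first configuration that agrees with $\mathbf o$ on a row or column. This is done separately for each boundary condition.
- It runs reduction algorithms from arbitrary configurations to show that there are no other deep wells.

Later work follows this scheme on the triangular lattice [4], or quotes its conclusions for the square torus [5]. Den Hollander, Nardi and Taati [6] use electrical networks to treat unequal fugacities on the two sublattices, and refer to [1] for equal fugacities.

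The present proof is simpler in three ways.

1. **One lower bound covers all grids.** We partition the grid in two crossing ways into even cycles, with one extra path in each partition when $KL$ is odd. This assigns a phase to every configuration of small deficit, and two moves cannot change the phase. No critical configuration has to be analysed.
2. **The analysis of deep wells disappears.** We need just one route from $\mathbf e$ to $\mathbf o$, and a description of the configurations that are at least as large as $\mathbf o$.
3. **No metastability theory is used.** The number of visits to the starting state is exactly geometric. One identity bounds its mean from both sides, and reversibility shows that the remaining time is negligible.

Part (ii) also improves on the estimate $e^{\beta\gamma+o(\beta)}$ of [1].

Several ingredients are borrowed. Counting deficits in rows and stripes, the use of crosses, and the column sweep of Lemma 2 come from [1]. Identity (5) below is conservation of current in an electrical network [7], and its use is in the spirit of the potential-theoretic approach to metastability [8]. Watching the chain only at the bottoms of its wells and discarding the remaining time is the idea of Beltrán and Landim's trace method [9]. We use no result from these works. The proof needs only the Markov property and elementary probability.

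## 3. The energy barrier

### Bands

Partition the grid into *horizontal bands* as follows.

- **(A)** If the rows are cycles, each row is a band. There are $K$ bands.
- **(B)** If the rows are paths and $KL$ is even, group consecutive rows in pairs. If $K$ is odd, make the last group a triple. There are $\lfloor K/2\rfloor$ bands.
- **(C)** If $KL$ is odd, group consecutive rows in pairs and leave the last row as a band by itself. There are $\lceil K/2\rceil$ bands.

The single row in (C) is a path whose two ends are even sites. Every other band has a spanning cycle of even length at least four. For a pair of rows, take its perimeter. For a triple, $L$ is even, so we can snake column by column through the lower two rows, starting and ending in the middle row, and return along the top row.

Define *vertical bands* in the same way, with rows and columns exchanged. Let $k$ be the smaller of the number of horizontal bands and the number of vertical bands. Comparing with (1) gives
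$$\Gamma=k+1.$$
This includes the degenerate grids: $k=1$ for $C_{2,L}$, and $k=2$ for $T_{2,L}$ and $T_{L,2}$ with $L\ge4$.

Let $x$ be a configuration and $B$ a band. No two consecutive sites of the spanning cycle or path of $B$ are occupied, so $|x\cap B|\le|\mathbf e\cap B|$. Call $B$ *full* for $x$ if equality holds. Occupied and vacant sites then alternate along the cycle or path, and a path has both ends occupied. Hence:

> **(F)** On a full band, $x$ agrees with $\mathbf e$ or with $\mathbf o$, and every vacant site has two occupied neighbours. On a full band that is a path, $x$ agrees with $\mathbf e$.

Summing over the horizontal bands, or over the vertical bands, gives
$$d(x)=\sum_B\big(|\mathbf e\cap B|-|x\cap B|\big).\tag{2}$$

Call $x$ *dense* if $d(x)<k$. By (2), a dense configuration has a full horizontal band and a full vertical band. Every horizontal band meets every vertical band, and $\mathbf e$ and $\mathbf o$ differ at every site. So a dense $x$ agrees with the same checkerboard on all its full bands. We call that checkerboard the *phase* of $x$.

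Both $\mathbf e$ and $\mathbf o$ are dense, since $k\ge1$ always and $k\ge2$ when $KL$ is odd. Each is its own phase.

**Lemma 1.** *Every route between $\mathbf e$ and $\mathbf o$ reaches deficit $k+1$.*

*Proof.* We first show that dense configurations $x,y$ of opposite phases differ in at least three sites. Take a site $v$ common to a full horizontal band of $x$ and a full vertical band of $y$. It is occupied in exactly one of the two configurations. In the other it has two occupied neighbours, by (F). So $x$ and $y$ differ at $v$ and at both these neighbours.

Now suppose that a route has deficit at most $k$ throughout. Each move changes the deficit by one, so of any two consecutive configurations at least one is dense. Successive dense configurations on the route are therefore at most two moves apart, and have the same phase. Such a route cannot join $\mathbf e$ and $\mathbf o$. ∎

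**Lemma 2.** *There is a route of $N$ moves from $\mathbf e$ to $\mathbf o$ with deficit at most $k+1$ throughout.*

*Proof.* Exchanging rows and columns if necessary, assume that there are exactly $k$ horizontal bands. Let $W$ consist of the even sites of column $L$, together with the even sites of column $1$ if the rows are cycles. In cases (A), (B) and (C), $W$ has $K$, $\lfloor K/2\rfloor$ and $\lceil K/2\rceil$ sites respectively. So $|W|=k$.

Starting from $\mathbf e$, remove the sites of $W$. Then perform stages $j=L,L-1,\dots,1$. In stage $j$, treat each odd site $(i,j)$ in turn: remove $(i,j-1)$ if $j>1$ and that site is occupied, and then add $(i,j)$.

For $j>1$, stage $j$ empties the even sites of column $j-1$. So when any stage $j$ begins, the even sites of columns $j,\dots,L$ are vacant, as are those of column $1$ if the rows are cycles. Every addition is therefore allowed.

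The route ends at $\mathbf o$ and changes each site once. The deficit is $k$ once $W$ is removed, and each later removal is followed immediately by an addition. ∎

Lemmas 1 and 2 show that the energy barrier is $k+1=\Gamma$. We need one more consequence of (2).

**Lemma 3.** *If $|x|\ge|\mathbf o|$, then $x=\mathbf o$ or $x\subseteq\mathbf e$.*

*Proof.* If $d(x)=0$, all bands are full and $x$ equals its phase. Otherwise $KL$ is odd and $d(x)=1<k$. Exactly one horizontal band and one vertical band are then not full. Their intersection $Q$ is a block of at most $2\times2$ sites, and $x$ agrees with its phase outside $Q$.

Suppose the phase is $\mathbf o$. By (F), the two bands that are not full are the two paths. So $Q$ is the even corner $(K,L)$. Hence $x\supseteq\mathbf o$, which forces $x=\mathbf o$.

Suppose the phase is $\mathbf e$. All four corners are even, so each odd site has at least three even neighbours. At most two of them lie in $Q$, so one is occupied. Hence no odd site is occupied. ∎

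## 4. The hitting time

Let $P$ be the transition matrix and put $c(x,y)=\lambda^{|x|}P(x,y)$. If $x$ and $y$ differ by a move, then
$$c(x,y)=c(y,x)=\lambda^{\min\{|x|,|y|\}}/N .$$
So the chain is reversible. It is irreducible because every configuration can be emptied. Put $m=|\mathbf e|-\Gamma$, so that $\gamma=|a|-m\ge1$.

For the chain started at $x$, let $g(x,y)$ be the expected number of times $t\ge0$ with $X_t=y$ strictly before the first visit to $b$. It is finite by irreducibility. Put
$$f(x)=g(x,a),\qquad M=g(a,a).$$
The Markov property at the first visit to $a$ gives
$$0=f(b)\le f(x)\le f(a)=M.\tag{3}$$
Reversing the trajectories that avoid $b$ gives
$$g(a,x)=\lambda^{|x|-|a|}f(x).\tag{4}$$

For $x\ne b$, conditioning on the first step gives $\sum_yP(x,y)\big(f(x)-f(y)\big)=\mathbf 1_{\{x=a\}}$. Multiply by $\lambda^{|x|}$ and sum over $x$ in a set $S$ of configurations with $a\in S$ and $b\notin S$. The terms with $y\in S$ cancel in pairs, leaving
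$$\sum_{x\in S,\ y\notin S}c(x,y)\big(f(x)-f(y)\big)=\lambda^{|a|}.\tag{5}$$

**Lemma 4.** $\ 2^{-N}\lambda^\gamma\le M\le N^2\lambda^\gamma$.

*Proof.* For the lower bound, let $S$ be the set of configurations reachable from $a$ by routes on which every configuration has size greater than $m$. By Lemma 1, $b\notin S$. A move leaving $S$ goes from size $m+1$ to size $m$, so it has $c(x,y)=\lambda^m/N$. There are at most $N2^N$ such moves. Thus (3) and (5) give $\lambda^{|a|}\le2^N\lambda^mM$.

For the upper bound, traverse the route of Lemma 2 from $a$ to $b$. Consider one of its moves $x\to y$ with $f(x)>f(y)$. By (3), the set $S=\{z:f(z)\ge f(x)\}$ contains $a$ and $x$, but neither $b$ nor $y$. For this $S$, every term of (5) is nonnegative. Since $c(x,y)\ge\lambda^m/N$, we get
$$f(x)-f(y)\le\lambda^{|a|}/c(x,y)\le N\lambda^\gamma .$$
Summing over the $N$ moves gives $M=f(a)-f(b)\le N^2\lambda^\gamma$. ∎

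**Proof of (i)–(iii).** Start the chain at $a$ and write $\tau=V+R$, where $V$ is the number of times $0\le t<\tau$ with $X_t=a$. By the strong Markov property, $V$ is geometric on $\{1,2,\dots\}$, and its mean is $M$. Lemma 4 gives $M\to\infty$, so for every $s\ge0$,
$$\mathbb P(V>sM)=(1-1/M)^{\lfloor sM\rfloor}\longrightarrow e^{-s}.\tag{6}$$

The remainder $R\ge0$ has mean $\sum_{x\ne a,b}g(a,x)$. This sum has two kinds of term.

- If $|x|<|a|$, then $g(a,x)\le M/\lambda$ by (3) and (4).
- If $|x|\ge|a|$, then $x$ is a proper subset of $\mathbf e$ by Lemma 3. This forces $a=\mathbf o$, $b=\mathbf e$ and $|x|=|\mathbf e|-1$. From $x$ the chain then steps to $b$ with probability $1/N$, so $g(a,x)\le N$.

Since $M\ge2^{-N}\lambda$, it follows that
$$\mathbb ER\le2^N(M/\lambda+N)=O(M/\lambda).$$
Therefore $\mathbb E\tau=M\big(1+O(1/\lambda)\big)$, and $R/M\to0$ in probability. By (6), both $\tau/M$ and $\tau/\mathbb E\tau$ converge in distribution to $\mathrm{Exp}(1)$. This proves (iii).

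In particular, $\log(\tau/M)$ converges in distribution, while $\log M=\beta\gamma+O(1)$ by Lemma 4. Hence $\beta^{-1}\log\tau\to\gamma$ in probability, which is (i).

Finally, $\lambda^{-\gamma}\,\mathbb E\tau$ stays between two positive constants as $\lambda\to\infty$, which already gives $\beta^{-1}\log\mathbb E\tau\to\gamma$. It is also a rational function of $\lambda$, because the mean hitting times of $b$ are the unique solution of a linear system with coefficients rational in $\lambda$. It therefore equals $\kappa+O(1/\lambda)$ for some $\kappa>0$. This proves (ii). ∎
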